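\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathcal E_\gamma}}
\def\f{{\mathbf f}}
\def\g{{\mathbf g}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}

\title[Restriction to a perturbed saddle: an elementary proof]
{Fourier restriction to a perturbed hyperbolic paraboloid: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the restriction theorem of
Buschenhenke, M\"uller and Vargas for the graphs of $xy+\gamma y^3/3$, with
bounds uniform in $\gamma$. It needs no polynomial partitioning and quotes no
decoupling, Kakeya or incidence theorem. It works for $p>3.2$, which includes
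the original range $p>3.25$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S\subset\R^3$ be a compact smooth surface whose Gaussian curvature does not
vanish. Stein's restriction conjecture predicts that $f\mapsto\widehat{f\,d\sigma}$
maps $L^q(S)$ to $L^p(\R^3)$ whenever $p>3$ and $p\ge 2q'$.

For positive curvature, Bourgain \cite{Bo} was the first to go below the
Stein--Tomas exponent $p=4$. Tao \cite{T03} reached $p>10/3$ by the bilinear
method, and Guth \cite{Gu16} reached $p>13/4$ by polynomial partitioning. Wang
and Wu \cite{WW} obtained $p>22/7$ from refined decoupling \cite{BD}, \cite{GIOW}
and incidence bounds which rest on the Furstenberg set theorem. The range
$p=q>3$ is announced in the recent preprint \cite{OAI}.

Surfaces of negative curvature may contain lines, and need separate arguments.
For the saddle, the range $p>10/3$ is due to Lee \cite{L} and Vargas \cite{V},
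and $p>13/4$ to Cho and Lee \cite{CL} and Kim \cite{K}. Buschenhenke, M\"uller
and Vargas \cite{BMV} obtained $p>13/4$ for a cubic perturbation of the saddle;
general surfaces followed in \cite{GO} and \cite{BMV2}. The proofs for $p>13/4$
use the polynomial ham sandwich theorem and Guth's results on tubes near
algebraic surfaces. Demeter and Wu \cite{DW} proved a bilinear refined decoupling
theorem for the saddle and combined it with the incidence bounds of \cite{WW} to
get $p>22/7$. Guo, Liu and Xi \cite{GLX} extended this to all smooth surfaces of
negative curvature; see Craig and Stovall \cite{CS} for the line $p=2q'$.

\medskip
The purpose of this article is to prove the theorem of \cite{BMV} without any of
this machinery. For $|\gamma|\le1$ and compactly supported $f$, let
$$
\phi_\gamma(x,y):=xy+\frac\gamma3y^3,\qquad
\E f(\xi):=\int_{\R^2} f(z)\,e^{i[\xi'\cdot z+\xi_3\phi_\gamma(z)]}\,dz,
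$$
where $z=(x,y)$ and $\xi=(\xi',\xi_3)\in\R^2\times\R$. Put $\Sigma:=[0,1]^2$.

\begin{thm}\label{main}
Let $p>16/5$ and $p>2q'$. Then
$$
\|\E f\|_{L^p(\R^3)}\le C_{p,q}\|f\|_{L^q(\Sigma)},\qquad f\in L^q(\Sigma),
$$
with one constant $C_{p,q}$ for all $\gamma\in[-1,1]$.
\end{thm}

\begin{remarks}
(i) Theorem 1.1 of \cite{BMV} is the case $p>13/4$. For fixed $\gamma$ the larger
range is covered by \cite{GLX}; the contribution here is the proof.

(ii) The strategy comes from the introduction of \cite{WW}, which explains how,
for positive curvature, refined decoupling and a two-ends form of the bush
argument of \cite{Bo} lead to $p>16/5$. The two-ends induction goes back to Wolff
\cite{W} and Tao \cite{T03}. The passage from a transversal pair of caps to thin
strips, and from these to new transversal pairs, is taken from \cite{DW}.

(iii) There are two main simplifications. First, we divide the bilinear $L^4$
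integrand by a square function. The resulting quantity satisfies a recursion
(Lemma \ref{step}) which gives the refined estimate directly, with no rescaling,
case distinction or pigeonholing. Second, we use bushes to cut the level set of
$\E f$ in two. Plancherel's theorem handles one part and the $L^4$ estimate the
other, so that no incidence theorem for tubes in $\R^3$ is needed.
\end{remarks}

The induction will be carried out on the plates $P_R:=\R^2\times[0,R]$.

\begin{thm}\label{local}
Let $f$ be supported in $\Sigma$, with $|f|\le1$. For all $\epsilon,\lambda>0$,
$R\ge1$ and $|\gamma|\le1$,
$$
\lambda^{16/5}\,\big|\{\xi\in P_R:|\E f(\xi)|>\lambda\}\big|
\le C_\epsilon R^\epsilon\|f\|_2^{12/5}.
$$
\end{thm}

In Section \ref{global} we deduce from this that, for the same $f$,
\begin{equation}\label{weak}
\lambda^{16/5+\epsilon}\,\big|\{\xi\in\R^3:|\E f(\xi)|>\lambda\}\big|
\le C_\epsilon\|f\|_2^{12/5}.
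\end{equation}
Hence $\E$ is of restricted weak type $(5p_0/6,p_0)$ for $p_0:=16/5+\epsilon$.
It also maps $L^1$ to $L^\infty$. By the Marcinkiewicz theorem
\cite[Chapter V]{SW} it is of strong type on the open segment between these two
pairs, that is, for $p_0<p<\infty$ and $p=(2+\epsilon)q'$, uniformly in $\gamma$.
Since $\epsilon$ is arbitrary, H\"older's inequality on $\Sigma$ gives
Theorem \ref{main}.

\medskip
\noindent{\bf Convention.} In Sections \ref{broad}--\ref{proof} we fix an integer
$n\ge20$, and $K$ is any integer larger than a suitable $K_0(n)$. We write
$A\lesssim B$ if $A\le C_nB$, and $A\lessapprox B$ if $A\le C_nK^CB$ with an
\emph{absolute} exponent $C$. No constant depends on $\gamma$ or $K$. We work at
scales $R\le K^n$, and each iteration has at most $n$ steps. We may therefore
lose a factor $C_n(\log K)^2$ in every step.

\section{Broad points}\label{broad}

We use the coordinates $(u,y)$, where
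$$
u:=x+\gamma y^2/2.
$$
Their level curves are the asymptotic curves of the surface. Let
$\Sigma_\gamma:=\{0\le u,y<1\}$. For $R>0$ let $M(R)$ be the best constant in
$$
\lambda^{16/5}\,\big|\{\xi\in P_R:|\E f(\xi)|>\lambda\}\big|\le M(R)\|f\|_2^{12/5},
$$
where $|\gamma|\le1$, $\lambda>0$, and $f$ is supported in $\Sigma_\gamma$ with
$|f|\le1$. Plancherel's theorem in $\xi'$ and the bound
$|\E f|\le\|f\|_2\le1$ give $M(R)\lesssim R$.

Consider a set $L=\{u_0\le u<u_0+\alpha,\ y_0\le y<y_0+\beta\}$, and put
$\tilde\gamma:=\gamma\beta^2/\alpha$. The affine substitution
$$
x=u_0-\gamma y_0^2/2+\alpha\tilde x-\gamma y_0\beta\tilde y,\qquad
y=y_0+\beta\tilde y
$$
maps $\Sigma_{\tilde\gamma}$ onto $L$, and turns $\phi_\gamma$ into
$\alpha\beta\phi_{\tilde\gamma}$ plus an affine function. If $\tilde f$ denotes
$f_L:=f1_L$ in the new variables, then
$|\E f_L(\xi)|=\alpha\beta|\mathcal E_{\tilde\gamma}\tilde f(A\xi)|$, where $A$ is
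linear, $\det A=(\alpha\beta)^2$ and $(A\xi)_3=\alpha\beta\xi_3$. Since
$16/5-2=6/5$, the powers of $\alpha\beta$ cancel, and for $|f|\le1$ we get
\begin{equation}\label{rescale}
\lambda^{16/5}\,\big|\{\xi\in P_R:|\E f_L(\xi)|>\lambda\}\big|
\le M(\alpha\beta R)\|f_L\|_2^{12/5}\qquad\text{if }|\tilde\gamma|\le1.
\end{equation}
Up to a null set, two sets $L$ with $\alpha=\beta=1$ cover $\Sigma$. So
Theorem \ref{local} will follow from $M(R)\le C_\epsilon R^\epsilon$.

\begin{defns}
Cut $\Sigma_\gamma$ into $K$ \emph{horizontal strips} $\{i/K\le y<(i+1)/K\}$, and
into $K$ \emph{vertical strips} $\{i/K\le u<(i+1)/K\}$. Their $K^2$ intersections
are the \emph{caps} $\tau$. Two caps are \emph{separated} if their horizontal
strips are neither equal nor adjacent and, in case $|\gamma|\le1/K$, the same is
true of their vertical strips. For a family $\f=(f_\tau)$ of functions indexed by
the caps, let
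$$
Br_k\f(\xi):=\max_{\tau_1,\dots,\tau_k\text{ pairwise separated}}\ \
\min_{1\le i\le k}|\E f_{\tau_i}(\xi)|.
$$
\end{defns}

This is a variant of the broadness of \cite{BG}, \cite{Gu16}, \cite{Gu18}. The
distinction according to the size of $\gamma$ is from \cite{BMV}.

\begin{thm}\label{broadthm}
Let $f$ be supported in $\Sigma_\gamma$, with $|f|\le1$, and let
$\f:=(f1_\tau)_\tau$. If $R=K^j$ with $0\le j\le n$, then
$$
\lambda^{16/5}\,\big|\{\xi\in P_R:Br_{2n+1}\f(\xi)>\lambda\}\big|
\lessapprox\|f\|_2^{12/5}.
$$
\end{thm}

Let us deduce Theorem \ref{local}. Suppose that $|\E f(\xi)|>\lambda$. Call a cap
large if $|\E f_\tau(\xi)|>\lambda/(2K^2)$, and take a maximal set of pairwise
separated large caps. If it has more than $2n$ elements, then
$Br_{2n+1}\f(\xi)>\lambda/(2K^2)$.

Otherwise all large caps lie in a union of at most $6n$ horizontal strips and,
only if $|\gamma|\le1/K$, at most $6n$ vertical strips. The caps outside this
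union contribute at most $\lambda/2$ to $\E f(\xi)$. The indicator function of the
union is the sum of those of its strips, minus those of the caps where two of
them cross. Hence $|\E f_L(\xi)|>\lambda/(100n^2)$ for one of these strips or
caps $L$.

For horizontal strips, vertical strips and caps, $\tilde\gamma$ equals
$\gamma/K^2$, $\gamma K$ and $\gamma/K$, respectively. Thus \eqref{rescale}
applies to every $L$ that occurs, with $\alpha\beta\le1/K$. Since
$\sum_L\|f_L\|_2^{12/5}\le3\|f\|_2^{12/5}$, we obtain
$$
M(K^j)\lesssim M(K^{j-1})+K^C,\qquad 1\le j\le n.
$$
So $M(K^n)\le C_nK^C$. Taking $K=K_0(n)+\lceil R^{1/n}\rceil$ gives
$M(R)\le C_nR^{C/n}$ for all $R\ge1$, and $n$ is arbitrary. \qed

\section{Reduction of Theorem \ref{broadthm} to a statement suited to induction}

Discarding wave packets enlarges supports and destroys pointwise bounds. As in
\cite{Gu16}, we therefore relax the hypotheses. Call $\f=(f_\tau)$
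\emph{$R$-admissible} if each $f_\tau$ is supported within distance $R^{-1/2}$ of
$\tau$, and
$$
\sum_\tau\int_\theta|f_\tau|^2\le|\theta|
\quad\text{for all axis-parallel squares $\theta$ of side }R^{-1/2}.
$$
Write $\|\f\|^2:=\sum_\tau\|f_\tau\|_2^2$, and note that $\|\f\|\lesssim1$. The
next result contains Theorem \ref{broadthm}.

\begin{thm}\label{inductive}
If $R=K^j$ with $0\le j\le n$, and $\f$ is $R$-admissible, then the set
$X:=\{\xi\in P_R:Br_{2j+1}\f(\xi)>\lambda\}$ satisfies
\begin{equation}\label{goal}
\lambda^{16/5}|X|\lessapprox\|\f\|^{12/5}.
\end{equation}
\end{thm}

The index $2j+1$ is chosen because of the following consequence of the definition:
\begin{equation}\label{triangle}
Br_{k+2}(\f+\g)>\lambda\quad\Longrightarrow\quad
Br_k\f>\lambda/2\ \text{ or }\ Br_3\g>\lambda/2 .
\end{equation}

By Plancherel's theorem, $\lambda^2|X|\lesssim R\|\f\|^2$, and $X$ is empty unless
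$\lambda\lesssim\|\f\|$. This proves \eqref{goal} if $j\le16$, and also if
$\lambda\le\|\f\|/R$. With $s:=\|\f\|^2$ and $\delta:=R^{-1/2}$, we may thus
assume that
\begin{equation}\label{assume}
\delta\le K^{-8},\qquad \lambda\ge s^{1/2}/R>0,\qquad 0<|X|<\infty.
\end{equation}

\section{Proof of Theorem \ref{inductive}}\label{proof}

We begin with wave packets. Fix a real $\varphi\in C_c^\infty((-1,1)^2)$ with
$\sum_{k\in\Z^2}\varphi(\cdot-k)^2=1$. For a triple $T=(\tau,z,v)$, where $\tau$ is
a cap, $z\in\delta\Z^2$ and $v\in\pi\delta^{-1}\Z^2$, put
$$
\varphi_T(\zeta):=(2\delta)^{-1}\varphi\big((\zeta-z)/\delta\big)e^{-iv\cdot\zeta},
\qquad c_T:=\langle f_\tau,\varphi_T\rangle.
$$
Let $\T$ be the set of triples with $c_T\ne0$. The \emph{base point} $z_T:=z$ of
$T\in\T$ lies within $3\delta$ of $\tau$. So there are $O(\delta^{-2})$ base
points, and each occurs with $O(1)$ caps.

For $U\subset\T$, let $\f_U$ be the family whose member with index $\tau$ is the
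sum of $c_T\varphi_T$ over the $T\in U$ with cap $\tau$. Parseval's identity on the
squares $z+[-\delta,\delta]^2$ gives $\f_\T=\f$ and
\begin{equation}\label{parseval}
\sum_{T\in\T}|c_T|^2=s,\qquad \|\f_U\|^2\le\sum_{T\in U}|c_T|^2,\qquad
\sum_{T:\,z_T=z}|c_T|^2\le 4/R .
\end{equation}
Applying the last two bounds to the packets whose supports meet a given square,
we see that $c\,\f_U$ is $(R/K)$-admissible, for an absolute $c>0$.

Fix a Schwartz function $\chi$ with $\chi\ge1$ on $[0,1]$ and $\hat\chi$ supported
in $[-1,1]$. Define
\begin{align*}
F_T(\xi)&:=c_T\,\chi(\xi_3/R)\,\E\varphi_T(\xi),& F_U&:=\sum_{T\in U}F_T,\\
w_T(\xi)&:=\big(1+\delta|\xi'+\xi_3\nabla\phi_\gamma(z)-v|+|\xi_3|/R\big)^{-100n},
& m_U&:=\sum_{T\in U}|c_T|^2w_T.
\end{align*}
Each $F_T$ is a Schwartz function with frequencies
$(\zeta,\phi_\gamma(\zeta)+O(\delta^2))$, where $|\zeta-z|\le2\delta$. Integration
by parts gives $|F_T|\lesssim\delta|c_T|w_T$. Also $\int w_T\lesssim\delta^{-4}$,
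and $\sum_{T:\,z_T=z}w_T\lesssim1$. By Cauchy--Schwarz,
\begin{equation}\label{pointwise}
\Big(\sum_{T\in U}|F_T|\Big)^2\lesssim\delta^2\,\#\{z_T:T\in U\}\,m_U\lesssim m_U.
\end{equation}

We also write $T$ for the \emph{tube}
$\{\xi\in P_R:|\xi'+\xi_3\nabla\phi_\gamma(z)-v|\le K/\delta\}$; tubes are counted
as triples. Then
\begin{equation}\label{tails}
w_T\le 1_T+R^{-100}\qquad\text{on }P_R.
\end{equation}
The map $\nabla\phi_\gamma(x,y)=(y,x+\gamma y^2)$ is bi-Lipschitz on bounded sets.
If $T$ contains two given points whose heights $\xi_3$ differ by at least $R/K$,
then $\nabla\phi_\gamma(z)$ lies in a given disc of radius $2K^2\delta$. This
leaves $O(K^4)$ choices of $z$, and then $O(K^2)$ choices of $v$. Hence
\begin{equation}\label{twopoints}
\#\{T\in\T:\xi,\eta\in T\}\lessapprox1\qquad\text{if }|\xi_3-\eta_3|\ge R/K.
\end{equation}

\subsection{Transversality and a weighted $L^4$ estimate}

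The main estimate is the following form of bilinear refined decoupling. Compare
\cite{DW}, \cite{GLX}, and, for weighted forms of refined decoupling, \cite{CIW}.

\begin{pro}\label{L4}
For every non-empty $U\subset\T$,
$$
\int_{P_R}\frac{(Br_3\f_U)^4}{m_U}\lessapprox s.
$$
\end{pro}

By Fatou's lemma it is enough to consider finite sets of triples, and we do so
throughout this subsection.

For $z=(x,y)$ and $z'=(x',y')$ with $y\ne y'$, define the \emph{slope} and the
\emph{conjugate slope} by
$$
a(z,z'):=\frac{x'-x}{y'-y},\qquad b(z,z'):=-a(z,z')-\gamma(y+y').
$$
Call $z,z'$ \emph{transversal} if $|y'-y|\ge1/(2K)$ and both $|b(z,z')+\gamma y|$
and $|b(z,z')+\gamma y'|$ are at least $K^{-3}/8$. Up to sign and the factor
$y'-y$, these are the two transversality quantities of \cite{BMV}.

\begin{lem}\label{three}
If three elements of $\T$ have pairwise separated caps, then two of their base
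points are transversal.
\end{lem}

\begin{proof}
For any two of the points we have $0.9/K\le|y'-y|\le1.1$. Multiplied by $y'-y$,
the numbers $b+\gamma y$ and $b+\gamma y'$ become
$-(u'-u)\mp\frac\gamma2(y'-y)^2$. So it suffices to find a pair with
$$
\Big|\,|u'-u|-\tfrac{|\gamma|}2(y'-y)^2\Big|\ge K^{-3}/4 .
$$
If $|\gamma|\le1/K$, every pair will do, because $|u'-u|\ge0.9/K$. Let
$|\gamma|>1/K$, order the points by their $y$-coordinates, and let $h_1,h_2$ be
the two gaps. If all three pairs fail, the triangle inequality for $u$ gives
$$
\tfrac{|\gamma|}2(h_1+h_2)^2\le\tfrac{|\gamma|}2(h_1^2+h_2^2)+\tfrac34K^{-3}.
$$
This contradicts $|\gamma|h_1h_2\ge0.81K^{-3}$.
\end{proof}

Four frequencies interact in an $L^4$ integral only if they nearly form a
parallelogram with conjugate sides. We shall use Cauchy--Schwarz to pass from the
long sides to the short sides, and then repeat. Put
$$
\kappa:=K^{-5},\qquad d_0:=K^6\delta,\qquad\text{so that}\quad\kappa d_0=K\delta.
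$$
A pair $(V,V')$ of non-empty subsets of $\T$ is a \emph{block} of length
$d\in[d_0,2]$ and slopes $(a,b)$, where $|a|,|b|\lesssim K$, if all base points
$z$ of $V$ and $z'$ of $V'$ satisfy
\begin{gather}
|y'-y|\sim d,\qquad |x'-x-a(y'-y)|\lesssim\kappa d,\label{thin}\\
|a+b+\gamma(y+y')|\lesssim\kappa.\label{conj}
\end{gather}
For any pair of non-empty subsets of $\T$ let
$$
I(V,V'):=\int_{\R^3}\frac{|F_VF_{V'}|^2}{m_{V\cup V'}} .
$$
In the next lemma, the implied constants depend only on $n$ and on the constants
in the definition of the given block.

\begin{lem}\label{step}
To a block $(V,V')$ as above one can assign pairs $(W,W')$ of non-empty sets, its
\emph{successors}, with $W\cup W'\subset V$ or $W\cup W'\subset V'$, such that:
\begin{itemize}
\item[a)] $I(V,V')\lesssim\log R\,\sum I(W,W')$, and each $T$ lies in $W\cup W'$
for only $O(\log R)$ successors.
\item[b)] Each successor either is \emph{terminal}, meaning that it has $O(K^{14})$
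base points, or satisfies \eqref{thin} with $(d,a)$ replaced by $(\sigma,b)$, for
some $\sigma\in[d_0,2]$ with $|a-b|\sigma\lesssim\kappa d$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: smoothing the weight.} Let $m:=m_{V\cup V'}$ and fix a base point
$z_*$ of $V$. All base points of $V\cup V'$ lie within $O(Kd)$ of $z_*$. With
$$
\Lambda\eta:=\big(\delta(\eta'+\eta_3\nabla\phi_\gamma(z_*)),\ K\delta d\,\eta_3\big),
$$
we therefore have $w_T(\xi+\eta)\lesssim(1+|\Lambda\eta|)^{100n}w_T(\xi)$ for all
$T\in V\cup V'$ and all $\xi,\eta$. The same inequality follows for $m$, and then
for $1/m$. Take a Schwartz function $\psi\ge0$ of integral $1$ with $\hat\psi$
supported in the unit ball, and set
$$
\Psi(\xi):=\int\frac{\psi(\eta)}{m(\xi-\Lambda^{-1}\eta)}\,d\eta .
$$
Then $\Psi\sim1/m$, and the Fourier support of $\Psi$ lies in the set where
$|\zeta|\le\delta$ and $|\zeta_3-\zeta\cdot\nabla\phi_\gamma(z_*)|\le K\delta d$.

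\smallskip
\emph{Step 2: the non-zero terms.} Suppose that $T_1,T_2\in V$ and $T_3,T_4\in V'$,
with base points $z_1,\dots,z_4$, satisfy
$\int F_{T_1}\overline{F_{T_2}}F_{T_3}\overline{F_{T_4}}\,\Psi\ne0$. The function
$\tilde\phi(z):=\phi_\gamma(z)-z\cdot\nabla\phi_\gamma(z_*)$ has gradient $O(Kd)$
within $O(\delta)$ of these points. Comparing Fourier supports, we find
$$
z_1-z_2+z_3-z_4=O(\delta),\qquad
\tilde\phi(z_1)-\tilde\phi(z_2)+\tilde\phi(z_3)-\tilde\phi(z_1-z_2+z_3)=O(K\delta d).
$$
The left side of the second relation is exactly
$$
-(y_3-y_2)\Big[x_1-x_2+\big(a(z_2,z_3)+\gamma(y_1+y_3)\big)(y_1-y_2)\Big].
$$
By \eqref{thin} and \eqref{conj} it follows that, for some $C_0\lesssim1$,
\begin{equation}\label{cone}
|x_1-x_2-b(y_1-y_2)|\le C_0\kappa\,(|y_1-y_2|+d_0).
\end{equation}
Since $z_4-z_3=z_1-z_2+O(\delta)$, the same holds for $z_3,z_4$, after enlarging $C_0$.

\smallskip
\emph{Step 3: a Whitney decomposition.} Use the dyadic intervals $2^id_0[l,l+1)$,
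$i\ge0$. The plane is the disjoint union of the squares $J\times J'$ of two kinds:
either $J,J'$ have length $d_0$ and are equal or adjacent, or they are
non-adjacent and have adjacent parents. For each such square, of side $\sigma$,
partition $\R$ into intervals of length $5C_0\kappa\sigma$. For equal or adjacent
intervals $\Delta,\Delta'$ of this partition, put
\begin{align*}
W&:=\{T\in V:y_T\in J,\ x_T-by_T\in\Delta\},\\
W'&:=\{T\in V:y_T\in J',\ x_T-by_T\in\Delta'\}.
\end{align*}
Keep the pairs in which both sets are non-empty, and do the same with $V'$ in
place of $V$. These are the successors. The products $W\times W'$ are disjoint.
Since $|y-y'|\le4\sigma$ on $J\times J'$, they cover all pairs in $V\times V$ or
$V'\times V'$ that satisfy \eqref{cone}. Each $T$ occurs $O(1)$ times for each of
the $O(\log R)$ relevant values of $\sigma$.

For a square of the first kind, the base points lie in a disc of radius
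$O(Kd_0)=O(K^7\delta)$, so the successor is terminal. For a square of the second
kind, base points $z$ of $W$ and $z'$ of $W'$ satisfy
$$
\sigma\le|y'-y|\le4\sigma,\qquad |x'-x-b(y'-y)|\lesssim\kappa\sigma.
$$
Comparing both with one base point from the other half of the block, we get from
\eqref{thin} that $\sigma\lesssim d$ and $|x'-x-a(y'-y)|\lesssim\kappa d$. Hence
$|a-b|\sigma\lesssim\kappa d$, which proves b).

\smallskip
\emph{Step 4: Cauchy--Schwarz.} Let $G$ and $G'$ be the sums of
$F_W\overline{F_{W'}}$ over the successors in $V$ and in $V'$, respectively. By
Steps 2 and 3, every term of $|F_V|^2|F_{V'}|^2-GG'$ has integral zero against
$\Psi$. Therefore
$$
I(V,V')\sim\int GG'\,\Psi
\lesssim\int\frac{\big(\sum|F_WF_{W'}|\big)^2}{m}
\le\int\frac{\sum m_{W\cup W'}}{m}\ \sum\frac{|F_WF_{W'}|^2}{m_{W\cup W'}},
$$
where the sums run over all successors. Since
$\sum m_{W\cup W'}\lesssim m\log R$, this proves a).
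\end{proof}

\begin{proof}[Proof of Proposition \ref{L4}]
Partition $U$ into $\lessapprox1$ sets $V$, each having a single cap and all its
base points in a square of side $K^{-7}$. Mark one base point in each. By Lemma
\ref{three}, on $P_R$ we have
$$
(Br_3\f_U)^4\lessapprox\sum|F_VF_{V'}|^2,
$$
summed over the pairs whose marked points $z_0,z_0'$ are transversal. It is enough
to show that $I(V,V')\lessapprox s$ for such a pair.

The pair is a block of length $|y_0'-y_0|$ and slopes $a:=a(z_0,z_0')$,
$b:=b(z_0,z_0')$. Apply Lemma \ref{step}, and consider the successors inside $V$;
those inside $V'$ are treated in the same way, using $y_0'$. Put
$b^*:=-b-2\gamma y_0$. For any two base points of $V$,
$$
|b+b^*+\gamma(y+y')|\le\kappa,\qquad\text{while}\qquad
|b-b^*|=2|b+\gamma y_0|\ge K^{-3}/4.
$$
So the non-terminal successors are blocks with slopes $(b,b^*)$. Their
non-terminal successors are blocks with slopes $(b^*,b)$, and so on. In each step
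after the first, b) gives $\sigma\lesssim K^{-2}d$. During the first $n$ steps all
constants are bounded in terms of $n$, so $\sigma\le d/K$ if $K_0(n)$ is large.
As $d_0\ge K^{-n/2}$, only terminal pairs remain after $n$ steps.

For a terminal pair, \eqref{pointwise} gives
$$
I(W,W')\lessapprox\delta^4\int m_{W\cup W'}\lesssim\sum_{T\in W\cup W'}|c_T|^2 .
$$
Summing by means of a), we get $I(V,V')\lessapprox(\log R)^{2n}s\lessapprox s$.
\end{proof}

\subsection{End of the proof of Theorem \ref{inductive}}

Given $\mu$ tubes through a point $\eta$, we call the part of their union where
$|\xi_3-\eta_3|\ge R/K$ a \emph{bush} of $\mu$ tubes. The following lemma is proved
in Subsection \ref{bushproof}.

\begin{lem}[The Bush Lemma]\label{bush}
If $\mathcal B$ is a bush of $\mu$ tubes and $U\subset\T$, then
$$
\lambda^2\,\big|\{\xi\in\mathcal B:Br_1\f_U(\xi)>\lambda/2\}\big|
\lessapprox(Rs\mu)^{1/2}.
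$$
\end{lem}

Let $A_j$ be the best constant in $\lambda^{16/5}|X|\le A_js^{6/5}$ at scale $K^j$.
It suffices to show that
\begin{equation}\label{recursion}
\lambda^{16/5}|X|\lesssim(A_{j-1}+K^C)\,s^{6/5}.
\end{equation}
Cut $P_R$ into consecutive plates $S_1,\dots,S_K$ of height $R/K$. For each $T$
choose an index $i(T)$ maximizing $|X\cap S_i\cap T|$, and let
$$
N_i:=\{T\in\T:|i(T)-i|\le1\},\qquad U_i:=\T\setminus N_i.
$$
By \eqref{triangle}, $X\cap S_i$ is covered by the two sets
$$
X_i:=\{\xi\in S_i:Br_{2j-1}\f_{N_i}>\lambda/2\},\qquad
Y_i:=\{\xi\in X\cap S_i:Br_3\f_{U_i}>\lambda/2\}.
$$

\smallskip
\noindent{\bf Case 1: $\sum_i|X_i|\ge|X|/2$.} A translation in $\xi$ amounts to
multiplying the functions by a unimodular factor. So the estimate at scale $R/K$
applies to $c\,\f_{N_i}$ on $S_i$. As $\sum_i\|\f_{N_i}\|^2\le3s$, we get
$$
\lambda^{16/5}|X|\lesssim A_{j-1}\sum_i\|\f_{N_i}\|^{12/5}\lesssim A_{j-1}s^{6/5}.
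$$

\smallskip
\noindent{\bf Case 2: $|Y_i|\ge|X|/(2K)$ for some $i$.} Write $Y:=Y_i$ and
$U:=U_i$, and let $X^*$ be the part of $X$ in the plates $S_l$ with $|l-i|\ge2$.
By the choice of $i(T)$,
\begin{equation}\label{twoends}
|Y\cap T|\le|X^*\cap T|\qquad\text{for all }T\in U.
\end{equation}

Put $\nu:=\lambda^{4/5}s^{1/5}$. Starting from $Z:=Y$, we shrink $Z$ as follows.
Call $T\in U$ \emph{rich} if $|Z\cap T|\ge\nu|X|/s$ for the current set $Z$. If
some point of $X^*$ lies in more than $R\nu$ rich tubes, remove these tubes from
$Z$, and repeat.

Suppose that step $l$ involves $\mu_l$ tubes. The removed set lies in a bush of
$\mu_l$ tubes, and by \eqref{twopoints} its measure is
$\gtrapprox\mu_l\nu|X|/s$. So the process stops, and
$\sum_l\mu_l\lessapprox s/\nu$. From now on $Z$ is the final set. Since
$\mu_l>R\nu$, the Bush Lemma gives
\begin{equation}\label{part1}
\lambda^2|Y\setminus Z|\lessapprox\sum_l(Rs\mu_l)^{1/2}
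\le(s/\nu)^{1/2}\sum_l\mu_l\lessapprox(s/\nu)^{3/2}=\lambda^{-6/5}s^{6/5}.
\end{equation}

Every point of $X^*$ now lies in at most $R\nu$ rich tubes. By \eqref{tails},
\eqref{twoends} and $|c_T|^2\le4/R$,
$$
\int_Zm_U\le\sum_{T\text{ not rich}}|c_T|^2\,\frac{\nu|X|}s
+\frac4R\sum_{T\text{ rich}}|X^*\cap T|+R^{-100}s|X|\lesssim\nu|X|.
$$
For the last term we used $\nu\gtrsim s/R$, which follows from \eqref{assume}.
Cauchy--Schwarz and Proposition \ref{L4} now give
\begin{equation}\label{part2}
\lambda^4|Z|^2\lesssim\int_Z\frac{(Br_3\f_U)^4}{m_U}\ \int_Zm_U
\lessapprox s\nu|X|=\lambda^{4/5}s^{6/5}|X|.
\end{equation}
One of the sets $Y\setminus Z$ and $Z$ has measure at least $|X|/(4K)$. So either
\eqref{part1} or \eqref{part2} yields $\lambda^{16/5}|X|\lessapprox s^{6/5}$. This
proves \eqref{recursion}, and with it Theorem \ref{inductive}. \qed

\subsection{Proof of the Bush Lemma}\label{bushproof}

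As in \cite{Bo}, the estimate on a bush comes down to C\'ordoba's planar $L^2$
argument \cite{Co}, which we include. We use Bessel's inequality in the form
\begin{equation}\label{bessel}
\sum_i|\langle g,e_i\rangle|^2\le\|g\|^2\max_i\sum_l|\langle e_i,e_l\rangle|,
\end{equation}
which is Schur's test for the Gram matrix of finitely many vectors $e_i$.

Let $h(T)$ be the measure of the set of heights at which $T$ meets $\mathcal B$.
At points of $\mathcal B$ of height $t$, the tubes that do not meet $\mathcal B$ at
this height contribute $O(R^{-50}s^{1/2})\le\lambda/4$, by \eqref{pointwise},
\eqref{tails} and \eqref{assume}. Apply Plancherel's theorem in $\xi'$ to the
remaining packets of each cap, sum over the caps, and integrate in $t$. This
bounds the left side in the lemma by a constant times $\sum_T|c_T|^2h(T)$.

For each base point $z$, pick a tube $T_z$ with this base point for which $h$ is
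largest. By \eqref{parseval} and Cauchy--Schwarz,
$$
\sum_T|c_T|^2h(T)\le(4s/R)^{1/2}\Big(\sum_zh(T_z)^2\Big)^{1/2}.
$$
It remains to prove that
\begin{equation}\label{cordoba}
\sum_zh(T_z)^2\lessapprox R^2\mu .
\end{equation}

Move the vertex of the bush to the origin, so that $R/K\le|\xi_3|\le R$ on
$\mathcal B$, and put $r:=K^2\delta$. The projection $\xi\mapsto\xi'/\xi_3$ maps
$\mathcal B$ into $\mu$ discs of radius $2r$. Let $\Omega$ be the union of the
concentric discs of radius $4r$, so that $|\Omega|\lessapprox\mu\delta^2$.

Write the axis of $T_z$ as $\xi'=v_z+\xi_3\omega_z$. The points
$\omega_z=-\nabla\phi_\gamma(z)$ are $\gtrsim\delta$-separated. If $T_z$ meets
$\mathcal B$ at height $t$, then $\Omega$ contains the disc of radius $r$ about
$$
\omega_z+v_z/t=\omega_z+t'\,Kv_z/R,\qquad t':=R/(Kt)\in[-1,1].
$$
In particular $|v_z|\lesssim R$ if $h(T_z)>0$, and we ignore all other $z$. Since
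$|dt|\le KR\,|dt'|$, these values of $t'$ form a set of measure at least
$h(T_z)/(KR)$. The discs lie in a rectangle $\Pi_z$ centered at $\omega_z$, of
half-width $r$ and half-length $\rho\sim r+K|v_z|/R$, where we take $\rho/r$ to be
a power of $2$. Their union has area $\gtrsim r\rho\,h(T_z)/(KR)$. Hence
$$
h(T_z)\lesssim KR\,\frac{|\Omega\cap\Pi_z|}{r\rho}.
$$

There are $O(\log R)$ values of $\rho$; we restrict attention to one of them.
Suppose that $\Pi_{z'}$ meets $\Pi_z$, and that the distance from $\omega_{z'}$ to
the line through the long axis of $\Pi_z$ lies in $[lr,(l+1)r)$. For each
$l\lesssim\rho/r$ there are $O(r\rho/\delta^2)$ such $z'$. If $l\ge3$, the two
rectangles make an angle $\gtrsim lr/\rho$. So in all cases
$|\Pi_z\cap\Pi_{z'}|\lesssim r\rho/(1+l)$, and
$$
\sum_{z'}|\Pi_z\cap\Pi_{z'}|\lesssim(r\rho)^2\delta^{-2}\log R.
$$
By \eqref{bessel}, applied to $1_\Omega$ and the functions $1_{\Pi_z}$, we get
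$\sum_z|\Omega\cap\Pi_z|^2\lessapprox(r\rho)^2\mu$. This proves \eqref{cordoba}. \qed

\section{From plates to the whole space: an orthogonality argument}\label{global}

The remaining step is a version of Tao's $\epsilon$-removal lemma \cite{T99}. We
prove it, since we need uniformity in $\gamma$.

\begin{lem}
Theorem \ref{local} implies \eqref{weak}.
\end{lem}

\begin{proof}
Let $e_\xi(z):=e^{i[\xi'\cdot z+\xi_3\phi_\gamma(z)]}$. For every axis-parallel
square $\theta\subset\Sigma$ we have $|\int_\theta e_\xi|\le C_1|\xi|^{-1/2}$, with
$C_1$ absolute. Indeed, if $|\xi_2|\ge4(|\xi_1|+|\xi_3|)$, integrate by parts in
$y$. Otherwise, bound the integral in $x$ by $2|\xi_1+\xi_3y|^{-1/2}$ and integrate
in $y$. So if $\xi^1,\dots,\xi^J$ are $D$-separated, \eqref{bessel} gives
\begin{equation}\label{sparse}
\sum_{i=1}^J\Big|\int_\theta fe_{\xi^i}\Big|^2\le2|\theta|\int_\theta|f|^2,
\qquad\text{provided that } C_1JD^{-1/2}\le|\theta|.
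\end{equation}

As $|\E f|\le1$, we may assume that $\lambda<1$. Let
$N:=\lceil C_2/\lambda\rceil$, with a large absolute constant $C_2$, and put
$$
X:=\{|\E f|>\lambda\},\qquad X':=\{|\E f|>\lambda/2\}.
$$
By \eqref{sparse} with $\theta=\Sigma$, every $N^5$-separated subset of $X'$ has
fewer than $N^2$ points. Hence $|X'|\le N^{18}$. Since $|\nabla\E f|\le2$, the set
$X'$ contains the ball $B(\xi,1/N)$ for each $\xi\in X$.

Fix an integer $\ell\ge1$ and let $R_k:=N^{20^k}$. For $\xi\in X$, the measures
$|X'\cap B(\xi,R_k)|$ lie between $N^{-3}$ and $N^{18}$. So there is a $k$ with
$0\le k<\ell$ and
$$
|X'\cap B(\xi,R_{k+1})|\le N^{21/\ell}\,|X'\cap B(\xi,R_k)|.
$$
Let $X_k$ be the set of $\xi\in X$ for which this holds, and let $\{\xi^i\}$ be a
maximal $R_{k+1}$-separated subset of $X_k$. It has fewer than $N^2$ points, and
\begin{equation}\label{cover}
|X_k|\le N^{21/\ell}\sum_i|X'\cap B(\xi^i,R_k)|.
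\end{equation}

Partition $\Sigma$ into squares $\theta$ of side $R_k^{-2}$, and let $\mathbb E$
replace a function by its mean on each of them. Put
$f_i:=\overline{e_{\xi^i}}\;\mathbb E(fe_{\xi^i})$. Then $|f_i|\le1$, and
\eqref{sparse} gives $\sum_i\|f_i\|_2^2\le2\|f\|_2^2$. For $|\eta|\le R_k$,
$$
|\E(f-f_i)(\xi^i+\eta)|=\Big|\int fe_{\xi^i}\,(e_\eta-\mathbb Ee_\eta)\Big|
\le C/R_k\le\lambda/4 .
$$
Thus $|\E f_i|>\lambda/4$ on $X'\cap B(\xi^i,R_k)$. Apply Theorem \ref{local} to
each $f_i$, on a translate of $P_{2R_k}$ and with exponent $20^{-\ell}/\ell$. Then
\eqref{cover} gives
$$
\lambda^{16/5}|X_k|\le C_\ell N^{22/\ell}\sum_i\|f_i\|_2^{12/5}
\le C_\ell'\,\lambda^{-22/\ell}\|f\|_2^{12/5}.
$$
Summing over $k<\ell$, with $\ell\ge22/\epsilon$, proves \eqref{weak}.
\end{proof}

\begin{thebibliography}{BMV2}

\bibitem[Bo]{Bo} J. Bourgain, Besicovitch type maximal operators and applications
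to Fourier analysis, Geom. Funct. Anal. 1 (1991), 147--187.

\bibitem[BD]{BD} J. Bourgain, C. Demeter, The proof of the $\ell^2$ decoupling
conjecture, Ann. of Math. 182 (2015), 351--389.

\bibitem[BG]{BG} J. Bourgain, L. Guth, Bounds on oscillatory integral operators
based on multilinear estimates, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem[BMV]{BMV} S. Buschenhenke, D. M\"uller, A. Vargas, A Fourier restriction
theorem for a perturbed hyperbolic paraboloid: polynomial partitioning,
arXiv:2003.01619.

\bibitem[BMV2]{BMV2} S. Buschenhenke, D. M\"uller, A. Vargas, Fourier restriction
for smooth hyperbolic 2-surfaces, arXiv:2010.10449.

\bibitem[CIW]{CIW} A. Carbery, M. Iliopoulou, H. Wang, Some sharp inequalities of
Mizohata--Takeuchi-type, Rev. Mat. Iberoam. 40 (2024).

\bibitem[CL]{CL} C. Cho, J. Lee, Improved restriction estimate for hyperbolic
surfaces in $\R^3$, arXiv:1510.00506.

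\bibitem[Co]{Co} A. C\'ordoba, The Kakeya maximal function and the spherical
summation multipliers, Amer. J. Math. 99 (1977), 1--22.

\bibitem[CS]{CS} S. Craig, B. Stovall, End-line Fourier restriction for hyperbolic
surfaces in three dimensions, arXiv:2611.17553.

\bibitem[DW]{DW} C. Demeter, S. Wu, Restriction and decoupling estimates for the
hyperbolic paraboloid in $\R^3$, arXiv:2505.09037.

\bibitem[GLX]{GLX} S. Guo, D. Liu, Y. Xi, Restriction estimates for surfaces with
negative curvature in $\R^3$, arXiv:2606.16766.

\bibitem[GO]{GO} S. Guo, C. Oh, A restriction estimate for surfaces with negative
Gaussian curvatures, arXiv:2005.12431.

\bibitem[Gu16]{Gu16} L. Guth, A restriction estimate using polynomial partitioning,
J. Amer. Math. Soc. 29 (2016), 371--413.

\bibitem[Gu18]{Gu18} L. Guth, Restriction estimates using polynomial partitioning
II, Acta Math. 221 (2018), 81--142.

\bibitem[GIOW]{GIOW} L. Guth, A. Iosevich, Y. Ou, H. Wang, On Falconer's distance
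set problem in the plane, Invent. Math. 219 (2020), 779--830.

\bibitem[K]{K} J. Kim, Some remarks on Fourier restriction estimates, preprint, 2017.

\bibitem[L]{L} S. Lee, Bilinear restriction estimates for surfaces with curvatures
of different signs, Trans. Amer. Math. Soc. 358 (2006), 3511--3533.

\bibitem[OAI]{OAI} OpenAI, Diagonal Fourier extension for positively curved
surfaces in three dimensions, preprint, 2026, github.com/openai/math.

\bibitem[SW]{SW} E. M. Stein, G. Weiss, Introduction to Fourier Analysis on
Euclidean Spaces, Princeton University Press, 1971.

\bibitem[T99]{T99} T. Tao, The Bochner--Riesz conjecture implies the restriction
conjecture, Duke Math. J. 96 (1999), 363--375.

\bibitem[T03]{T03} T. Tao, A sharp bilinear restriction estimate for paraboloids,
Geom. Funct. Anal. 13 (2003), 1359--1384.

\bibitem[V]{V} A. Vargas, Restriction theorems for a surface with negative
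curvature, Math. Z. 249 (2005), 97--111.

\bibitem[WW]{WW} H. Wang, S. Wu, Restriction estimates using decoupling theorems
and two-ends Furstenberg inequalities, arXiv:2411.08871.

\bibitem[W]{W} T. Wolff, A sharp bilinear cone restriction estimate, Ann. of Math.
153 (2001), 661--698.

\end{thebibliography}

\end{document}
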